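\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title{Tight Bounds for Matroid Bases when Queries Are Charged by Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Testing a large set for independence takes longer than testing a small one. The size-sensitive oracle model for matroids therefore charges each query its cardinality. In this model, finding a basis of an $n$-element matroid costs $\Theta(n^2)$ in general. If all circuits have at most $c$ elements, a randomized algorithm of cost $O(n^{2-1/c}\log n)$ is known, but the known lower bounds need circuits of linear size.

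We settle the cost for every fixed $c\ge2$: it is $\Theta(n^{2-1/c})$, and more precisely $\Theta(nk^{1-1/c})$ for matroids of nullity at most $k$. Our algorithm is deterministic, finds a maximum-weight basis, and needs to know neither $c$ nor $k$. The lower bound holds for randomized algorithms, without weights, and even for approximate solutions. We also prove the same bound for computing the rank of a graphic matroid, and show that estimating the rank is polynomially cheaper.
\end{abstract}

\section{Introduction}

We study the cost of finding a basis of a matroid with a \emph{size-sensitive} independence oracle, a model introduced by Banihashem, Hajiaghayi, JafariRaviz and Mittal~\cite{BHJM26}.

Matroid algorithms usually access their input by asking whether a set $Q$ is independent, and are judged by the number of such questions. By this measure the greedy algorithm~\cite{Edmonds71} is ideal, as it finds a maximum-weight basis among $n$ elements with $n$ queries. However, its queries can contain $\Omega(n)$ elements, and an oracle that keeps no state between calls must at least read them. The size-sensitive model charges $|Q|$ for the query $Q$. The greedy algorithm then has quadratic cost, and Banihashem et al.\ prove that this is unavoidable for general matroids.

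Their hard instances have only circuits of linear size, so that every small query is useless. The situation changes if the \emph{circumference}, the size of a largest circuit, is at most some $c$. For a graph, this means that no cycle has more than $c$ edges. For a partition matroid, it means that every binding capacity is less than $c$. Each dependence then has a short witness, and the difficulty is to locate it. For this case, Banihashem et al.\ give a randomized algorithm of expected cost $O(n^{2-1/c}\log n)$~\cite[Theorem~1.2]{BHJM26}. Their results leave three questions open:
\begin{itemize}
\item Is $2-1/c$ the right exponent, or could bounded circumference allow near-linear cost?
\item Are the randomization and the logarithmic factor necessary?
\item Does the near-quadratic barrier persist for graphic matroids, the main example behind the model?
\end{itemize}
We answer all three.

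\subsection{Our results}

Throughout, $c\ge2$ bounds the circumference and $k$ bounds the \emph{nullity}, the number of elements outside a basis. Unless stated otherwise, asymptotic notation hides only absolute constants.

\begin{enumerate}[1.]
\item \textbf{A deterministic algorithm:} A maximum-weight basis can be found at cost
\[
O\big(c\cdot n\,(k+1)^{1-1/c}\big)
\]
without knowledge of $c$ or $k$ (Theorem~\ref{thm:upper}).

\item \textbf{A matching lower bound:} Every randomized algorithm that finds a basis has expected cost $\Omega(nk^{1-1/c})$. This holds for partition matroids, and even if the algorithm may return any independent set that omits at most twice as many elements as a basis (Theorem~\ref{thm:lower}).
\end{enumerate}

For every fixed $c$, the deterministic and the randomized cost are therefore both $\Theta(nk^{1-1/c})$, and $\Theta(n^{2-1/c})$ in terms of $n$ alone. If $c$ grows with $n$, our bounds in terms of $n$ differ by a factor $O(\min\{c,n^{1/c}\})$. This factor is at most $O(\log n/\log\log n)$ and is constant again for $c=\Omega(\log n)$. We do not close this gap in the intermediate range.

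A separate argument covers graphs, and applies already to computing the size of a basis.

\begin{enumerate}[1.]
\item[3.] \textbf{Graphic matroids:} For fixed $c$, computing the rank of a graphic matroid costs $\Omega(n^{2-1/c})$. Without a bound on the circumference, it costs $\Omega(n^2/\log n)$ (Theorem~\ref{thm:graphic} and Corollary~\ref{cor:graphic}).
\end{enumerate}

Finally, we give two extensions.

\begin{enumerate}[1.]
\item[4.] \textbf{Estimating the rank:} For fixed $c$ and $\varepsilon$, the rank can be estimated up to $\pm\varepsilon n$ at cost $O(n^{2-1/(c-1)})$ (Section~\ref{sec:estimate}). For general matroids, in contrast, estimating the rank is as expensive as finding a basis~\cite{BHJM26}.

\item[5.] \textbf{Other cost functions:} If the query $Q$ costs $|Q|^\alpha$, for fixed $0<\alpha<c$, the optimal cost is $\Theta(n^\alpha k^{1-\alpha/c})$ (Section~\ref{sec:power}).
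\end{enumerate}

\subsection{Further related work}

\noindent\textbf{Size-sensitive and dynamic oracles.\ }
The closest work is~\cite{BHJM26}, and our algorithm keeps its outer strategy: look for circuits in sets of about $n^{1-1/c}$ elements, and delete the lightest element of each. Their algorithm samples these sets at random and finds the element to delete by binary search. Their lower bounds count transcripts, using that small queries give no information. In our instances small queries do give information, and we have to weigh them against the large ones. Blikstad, Mukhopadhyay, Nanongkai and Tu~\cite{BMNT23} study an oracle with memory, which charges only for changes to earlier queries. The greedy algorithm is cheap in that model.

\smallskip
\noindent\textbf{Minimal dependent sets and hidden structures.\ }
Shrinking a set to a minimal one by repeated splitting is the idea behind delta debugging~\cite{ZH02} and QuickXplain~\cite{Junker04}. We use a variant of it and analyze the total size of its queries. Our replacement for random sampling is a folklore covering design. Partition matroids with randomly hidden classes go back to the lower bound of Karp, Upfal and Wigderson~\cite{KUW88} on the number of rounds for finding a basis. Hidden disjoint edges also appear in work on learning with edge-detecting queries~\cite{ABKRS04,BHW22}, which counts queries and rounds rather than query sizes.

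\subsection{Preliminaries}\label{sec:pre}

\noindent\textbf{Matroids.\ }
We use standard terminology~\cite{Oxley11}. Let $\cM=(E,\cI)$ be a matroid with $n=|E|\ge2$. A \emph{circuit} is a minimal dependent set. Given weights, we index the elements as $e_1,\dots,e_n$ in non-increasing order of weight, and call the element of largest index in a set its \emph{last} element. The \emph{greedy basis} $B^*$ consists of all $e_i$ that are not spanned by $\{e_1,\dots,e_{i-1}\}$. It has maximum weight~\cite{Edmonds71}. The last element of a circuit is spanned by earlier elements, so it is never in $B^*$.

\smallskip
\noindent\textbf{Requirements on algorithms.\ }
An algorithm knows $E$ and the weights, and learns about $\cM$ only through independence queries. In particular, it does not see the graph behind a graphic matroid. Its \emph{cost} is the sum of $|Q|$ over its queries $Q$. The empty set is independent, so we assume that it is never queried. A randomized algorithm must succeed with probability at least $2/3$ on every instance of the class under consideration. We measure its largest expected cost on that class.

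\subsection{Organization of the paper}

Section~\ref{sec:circuit} shows how to extract one circuit from a dependent set, and Section~\ref{sec:basis} uses this to find a maximum-weight basis. Section~\ref{sec:lower} contains the lower bounds, which both follow from one counting lemma. Section~\ref{sec:extensions} presents the extensions and the remaining questions.

\section{Warm-up: extracting a single circuit}\label{sec:circuit}

Suppose that we have found a dependent set $S$ of size $s$. A binary search for its shortest dependent prefix identifies an element that can be deleted. However, all of its $\log s$ queries may have size $\Omega(s)$. To avoid this, we narrow down all elements of a circuit at the same time, so that the queries shrink geometrically.

Algorithm~\ref{alg:circuit} maintains a family of disjoint \emph{parts} whose union is dependent. In each \emph{round} it halves all parts and then discards those that are not needed.

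\begin{algorithm}[ht]
\caption{Find a circuit}\label{alg:circuit}
\DontPrintSemicolon
\KwIn{a dependent set $S$}
$\cP\gets\{S\}$\;
\While{some part in $\cP$ has more than one element}{
  Split every such part into two parts whose sizes differ by at most one\;
  \For{$X\in\cP$}{
    \lIf{$(\bigcup\cP)\setminus X\notin\cI$}{remove $X$ from $\cP$}
  }
}
\KwRet{$\bigcup\cP$}\;
\end{algorithm}

\begin{lemma}\label{lem:circuit}
In a matroid of circumference at most $c$, Algorithm~\ref{alg:circuit} returns a circuit contained in $S$ at cost at most $12c|S|$.
\end{lemma}

\begin{proof}
The union of the parts is always dependent. Consider a part $X$ that survives a round. When $X$ was tested, the union without $X$ was independent. The union only shrinks, so this is still true at the end of the round. Hence every circuit in the union meets every surviving part. As the parts are disjoint, at most $c$ of them survive. After the final round all parts are singletons, so their union is a minimal dependent set. If there is no round, then $S$ is a dependent singleton and hence a circuit.

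Let $s=|S|$ and number the rounds $i=0,1,\dots$. Round $i$ starts with at most $\min\{2^i,c\}$ parts, each of size at most $\lceil s/2^i\rceil$. It takes place only if $2^i<s$, and then $\lceil s/2^i\rceil\le2s/2^i$. Thus it makes at most $2\min\{2^i,c\}$ queries, each of size at most $\min\{s,2cs/2^i\}$. The total cost is at most
\[
\sum_{i:\,2^i\le c}2^{i+1}s+\sum_{i:\,2^i>c}2c\cdot\frac{2cs}{2^i}\;\le\;4cs+8cs.\qedhere
\]
\end{proof}

\section{Computing a maximum-weight basis}\label{sec:basis}

We now need a supply of small sets in which to look for circuits. Using more sets allows each of them to be smaller, as the following standard construction shows.

\begin{lemma}\label{lem:cover}
For all integers $m,t\ge1$, there is a family $\cT(m,t)$ of at most $m$ subsets of $E$, each of size at most $6nm^{-1/t}+t$, such that every set of at most $t$ elements is contained in one of them.
\end{lemma}

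\begin{proof}
Let $p=\max\{t,\lfloor tm^{1/t}/3\rfloor\}$, so that $p\ge tm^{1/t}/6$. Split $E$ into $p$ classes of size at most $\lceil n/p\rceil$, some possibly empty, and let $\cT(m,t)$ consist of all unions of $t$ classes. These unions cover all sets of at most $t$ elements and have size at most $tn/p+t\le6nm^{-1/t}+t$. If $p=t$, there is one union. Otherwise there are at most $\binom pt\le(3p/t)^t\le m$.
\end{proof}

The additive term is harmless because
\begin{equation}\label{eq:small}
t\,n^{1/t}\le3n\qquad\text{for }1\le t\le n.
\end{equation}
Indeed, this is clear for $t=1$. For $2\le t\le\sqrt n$ both factors are at most $\sqrt n$, and for $t>\sqrt n$ we have $n^{1/t}\le n^{1/\sqrt n}<3$.

If $c$ and $k$ were known, we would go once through $\cT(k+1,c)$ and delete elements until each of its sets is independent. Algorithm~\ref{alg:basis} searches for both parameters. It works in \emph{phases} with a doubling guess $m$ for the nullity, and abandons a phase after $m$ deletions. Within a phase it makes \emph{sweeps} with an increasing guess $t$ for the circumference. The order of the two loops matters. A sweep with $t=c$ either ends the phase or completes the task, so the algorithm never pays for the larger queries of a sweep with $t>c$.

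\begin{algorithm}[ht]
\caption{Find a maximum-weight basis}\label{alg:basis}
\DontPrintSemicolon
$A\gets E$\;
\For{$m=1,2,4,\dots$}{
  \For{$t=2,3,4,\dots$}{
    \lIf{$A\in\cI$}{\KwRet{$A$}}\label{line:test}
    \For{$T\in\cT(m,t)$}{
      \While{$T\cap A\notin\cI$\label{line:while}}{
        Find a circuit $C\subseteq T\cap A$ with Algorithm~\ref{alg:circuit}\;
        Delete the last element of $C$ from $A$\;
        \lIf{this was the $m$th deletion of the phase}{continue with the next value of $m$}
      }
    }
  }
}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Let $c\ge2$. On every matroid of circumference at most $c$ and nullity at most $k$, Algorithm~\ref{alg:basis} returns a maximum-weight basis at cost $O\big(c\cdot n(k+1)^{1-1/c}\big)$.
\end{theorem}

\begin{proof}
We may assume $c,k\le n$. Only last elements of circuits are deleted, so $B^*\subseteq A$ at all times. Hence there are at most $k$ deletions, and if $A$ is independent, then $A=B^*$.

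Suppose that a sweep with $t=c$ is completed. Each $T\in\cT(m,c)$ had $T\cap A\in\cI$ when the sweep left it, and this stays true as $A$ shrinks. Every circuit lies in some such $T$. Thus $A$ contains no circuit, and the next test in Line~\ref{line:test} ends the algorithm. Consequently, every sweep has $t\le c$. Moreover, phase $m$ can be abandoned only if $m\le k$. So the algorithm terminates, and all its phases have $m\le\max\{1,2k\}\le2n$.

It remains to bound the cost of phase $m$. By Lemma~\ref{lem:cover} and~\eqref{eq:small}, all sets $T$ in this phase have size at most
\[
6nm^{-1/c}+c\;\le\;11nm^{-1/c}=:s.
\]
There are at most $c$ queries in Line~\ref{line:test}, each of size at most $n$. In Line~\ref{line:while}, the answer ``independent'' occurs at most $m$ times per sweep, and hence at most $cm$ times. The answer ``dependent'' occurs at most $m$ times, and each occurrence is followed by a call that costs at most $12cs$ by Lemma~\ref{lem:circuit}. The phase therefore costs
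\[
O(cn+cms)=O\big(c\cdot nm^{1-1/c}\big).
\]
Since $c\ge2$, this bound grows by a factor of at least $\sqrt2$ from one phase to the next. The sum over all phases is thus dominated by its last term.
\end{proof}

The greedy algorithm costs at most $n^2$. Switching to it as soon as the cost would exceed $n^2$ gives the following bound.

\begin{corollary}\label{cor:upper}
A maximum-weight basis of a matroid of circumference at most $c$ can be found deterministically at cost $O\big(\min\{c,n^{1/c}\}\cdot n^{2-1/c}\big)$.
\end{corollary}

\section{Lower bounds}\label{sec:lower}

We hide $q$ small dependent blocks among many elements that lie in no circuit. A fixed query of size well below $nq^{-1/c}$ is unlikely to contain a circuit, while a larger query returns only one bit. The difficulty is that the two kinds of queries can cooperate: answers to large queries may show where small ones should look. We handle both kinds in a single weighted count of the possible runs.

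\subsection{The instances and a counting lemma}

Fix $c\ge2$, a block size $b\in\{c,2c\}$ and an integer $q\ge1$ with $qb\le n/2$. Let $\cU$ be a uniformly random family of $q$ pairwise disjoint $b$-subsets of $E$, called \emph{blocks}. A set $Q$ \emph{overfills} a set $U$ if $|Q\cap U|\ge c$. In the partition matroid $\cM(\cU)$, a set is independent if it overfills no block. This matroid has circumference $c$ and nullity $q(b-c+1)$.

We define a threshold and the \emph{load} of a query by
\[
\sigma=\frac{n\,q^{-1/c}}{32}\qquad\text{and}\qquad\lambda(Q)=\min\Big\{1,\Big(\frac{|Q|}{\sigma}\Big)^{c}\Big\}.
\]
A query is \emph{large} if $|Q|>\sigma$, and \emph{small} otherwise. In both cases
\begin{equation}\label{eq:load}
|Q|\ge\sigma\,\lambda(Q).
\end{equation}

Consider a deterministic algorithm and a number $\ell\ge0$. We \emph{truncate} the algorithm by stopping it, without output, just before its total load would exceed $\ell$. For the analysis only, we keep a list of \emph{known} blocks, which is initially empty. If a small query is dependent but overfills no known block, it \emph{discovers} the lexicographically first block that it overfills, and this block becomes known.

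Fix an integer $1\le h\le q$. We describe all possible runs up to the $h$th discovery by a finite tree. A node $v$ consists of a state of the truncated algorithm and a list of disjoint $b$-sets $W_1,\dots,W_{j(v)}$, which is empty at the root. It is a leaf if the algorithm has stopped or if $j(v)=h$. Otherwise, let $Q$ be the next query.
\begin{enumerate}[(a)]
\item If $Q$ is large, then $v$ has two children, one for each answer.
\item If $Q$ is small and overfills a listed set, then $v$ has one child, for the answer ``dependent''.
\item Otherwise, $v$ has one child for the answer ``independent''. In addition, it has a child for every $b$-set $W$ that is disjoint from the listed sets and is overfilled by $Q$. In this child the answer is ``dependent'', and $W$ is appended to the list.
\end{enumerate}
The run on $\cM(\cU)$ follows a path from the root to a leaf, along which the list consists of the known blocks.

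Let $F_v$ be the event that all sets listed at $v$ belong to $\cU$. Conditioned on $F_v$, the other blocks form a uniformly random family of $q-j(v)$ disjoint $b$-subsets of the unlisted elements. We give $v$ the weight
\[
w(v)=\Pr[F_v]=\prod_{i=0}^{j(v)-1}\frac{q-i}{\binom{n-ib}{b}}.
\]
The run can reach $v$ only if $F_v$ occurs. Using $F_v$ in place of the event of reaching $v$ lets us ignore the conditioning caused by all other answers.

\begin{lemma}\label{lem:count}
The leaves of the tree satisfy $\sum_{v}w(v)\,2^{c\cdot j(v)}\le2^{\ell}$. In particular, the truncated algorithm makes $h$ or more discoveries with probability at most $2^{\ell-ch}$.
\end{lemma}

\begin{proof}
Write $\Phi(v)=w(v)2^{c\cdot j(v)}$. We claim that for every inner node $v$ with query $Q$,
\begin{equation}\label{eq:step}
\sum_{u\text{ child of }v}\Phi(u)\le2^{\lambda(Q)}\,\Phi(v).
\end{equation}
In case~(a) we have equality, as $\lambda(Q)=1$, and case~(b) is trivial.

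In case~(c), let $j=j(v)$ and $N=n-jb\ge n/2$. Consider a uniformly random $b$-subset of the $N$ unlisted elements. A union bound over the choices of $c$ of its members shows that $Q$ overfills it with probability at most
\[
\binom bc\Big(\frac{|Q|}{N}\Big)^c\le\Big(\frac{8|Q|}{n}\Big)^c=\Big(\frac{8\sigma}{n}\Big)^c\lambda(Q)=\frac{4^{-c}}{q}\,\lambda(Q).
\]
Each child with a longer list has weight $w(v)\,(q-j)/\binom Nb$. Together, these children thus have weight at most $4^{-c}\lambda(Q)\,w(v)$. The left-hand side of~\eqref{eq:step} is therefore at most $(1+2^{-c}\lambda(Q))\,\Phi(v)\le2^{\lambda(Q)}\,\Phi(v)$, which proves the claim.

Let $\ell(v)\le\ell$ be the total load of the queries on the path to $v$. By~\eqref{eq:step}, the sum of $2^{-\ell(u)}\Phi(u)$ over the children $u$ of $v$ is at most $2^{-\ell(v)}\Phi(v)$. This quantity is $1$ at the root, so its sum over all leaves is at most $1$. This gives the first statement. The second follows by summing $w(v)$ over the leaves with $j(v)=h$.
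\end{proof}

\subsection{Finding a basis}

We first take $b=2c$. Then an algorithm has to omit more than half of every block, so it must locate many hidden elements per block. This is what keeps the lower bound from deteriorating as $c$ grows.

\begin{theorem}\label{thm:lower}
Let $c\ge2$ and $21\le k\le n/64$. Consider the partition matroids on $n$ elements with circumference at most $c$ and nullity at most $k$. Every randomized algorithm that finds a basis of such a matroid has expected cost at least $nk^{1-1/c}/1152$. The same holds if it only has to find an independent set whose complement has size at most twice the nullity.
\end{theorem}

\begin{proof}
It suffices to prove the second statement. First assume $c\le k-1$. Choose
\[
b=2c,\qquad q=\lfloor k/(c+1)\rfloor,\qquad \ell=cq/4,\qquad h=\lceil q/2\rceil.
\]
Then $\cM(\cU)$ has nullity $\kappa=q(c+1)\le k$, and $qb\le2k\le n/32$. Also $q\ge k/(2c+2)$, so $cq\ge k/3\ge7$.

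Fix a deterministic algorithm, truncated at load $\ell$. We show that it succeeds on $\cM(\cU)$ with probability at most $2^{-cq/4}$. To this end, we claim that for every leaf $v$,
\begin{equation}\label{eq:leaf}
\Pr[\text{the run reaches $v$ and the algorithm succeeds}]\le w(v)\,2^{c\cdot j(v)}\cdot2^{-cq/2}.
\end{equation}
If $j(v)=h$, the right-hand side is at least $w(v)$, and we are done.

Otherwise $j=j(v)<q/2$, and the algorithm has stopped at $v$. We may assume that it outputs a set whose complement $D$ has at most $2\kappa$ elements, since otherwise it fails. Note that $D$ is determined by $v$. For the output to be independent, $D$ must contain at least $c+1$ elements of each of the $q-j$ unlisted blocks. So at least $d=(q-j)(c+1)\ge\kappa/2$ elements of $D$ must lie in the union of these blocks. Conditioned on $F_v$, this union is a uniformly random subset of the unlisted elements, of density
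\[
\frac{(q-j)b}{n-jb}\le\frac{qb}{n}\le\frac1{32}.
\]
A union bound over the $d$-subsets of $D$ bounds the conditional probability by
\[
2^{|D|}\cdot32^{-d}\le2^{2\kappa-5\kappa/2}\le2^{-cq/2}.
\]
This proves~\eqref{eq:leaf}. Summing over the leaves and using Lemma~\ref{lem:count}, the success probability is at most $2^{\ell-cq/2}=2^{-cq/4}<1/3$.

Now suppose that a randomized algorithm has expected cost at most $\sigma\ell/3$ on every instance. By~\eqref{eq:load} and Markov's inequality, its load exceeds $\ell$ with probability at most $1/3$. Its truncation thus succeeds with probability at least $1/3$. Fixing the random bits yields a deterministic algorithm that contradicts the bound above. Hence the expected cost is more than
\[
\frac{\sigma\ell}{3}=\frac{n\cdot cq\cdot q^{-1/c}}{384}\ge\frac{nk\cdot q^{-1/c}}{1152}\ge\frac{nk^{1-1/c}}{1152}.
\]

If $c>k-1$, we apply the same argument with $k-1$ in place of $c$. Then $q=1$, and the bound obtained is $nk/1152$, which is at least the claimed one.
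\end{proof}

The restrictions on $k$ affect only the constant. For $k>n/64$ and large $n$, we apply the theorem with $\lfloor n/64\rfloor$. For $1\le k<21$, a single randomly placed loop forces cost $\Omega(n)$, since elements that occur in no query are indistinguishable. Together with Theorem~\ref{thm:upper}, we obtain our main result.

\begin{corollary}
For fixed $c\ge2$ and all $1\le k\le n$, the optimal cost of finding a basis, or a maximum-weight basis, of a matroid with circumference at most $c$ and nullity at most $k$ is $\Theta(nk^{1-1/c})$. This holds for both deterministic and randomized algorithms.
\end{corollary}

\subsection{Computing the rank of a graphic matroid}

We now take $b=c$. Then $\cM(\cU)$ is the graphic matroid of $q$ disjoint cycles of length $c$ together with isolated edges. The rank is a single number, so we cannot argue that it is hard to guess. Instead, we show that the algorithm is unlikely to notice the removal of one random cycle.

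\begin{theorem}\label{thm:graphic}
Let $c\ge2$ and $50\le k\le n/(2c)$. Every randomized algorithm that computes the rank of graphic matroids with $n$ elements, circumference at most $c$ and nullity at most $k$ has expected cost at least $nk^{1-1/c}/32000$.
\end{theorem}

\begin{proof}
Let $b=c$, $q=k$, $\ell=q/100$ and $h=\lceil q/10\rceil$. Suppose that the expected cost is at most $\sigma\ell/10=nk^{1-1/c}/32000$ on every instance. Draw $\cU$ and a uniformly random block $J\in\cU$. Run the algorithm with the same random bits on $\cM(\cU)$ and on $\cM(\cU\setminus\{J\})$. The two ranks differ and each run errs with probability at most $1/3$. So the outputs differ with probability at least $1/3$.

Call a block \emph{isolated} if some query in the run on $\cM(\cU)$ contains this block and no other. If $J$ is not isolated, all queries of that run have the same answer in both matroids, and the two runs coincide.

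A large query isolates at most one block. A block that is isolated by a small query is either known already or discovered by that query. Hence, if the run on $\cM(\cU)$ has load at most $\ell$ and makes fewer than $h$ discoveries, it isolates at most $\ell+q/10=0.11q$ blocks. Given $\cU$ and the random bits, $J$ is uniform in $\cU$, so in this case it is isolated with probability at most $0.11$.

By~\eqref{eq:load} and Markov's inequality, the load exceeds $\ell$ with probability at most $0.1$. By Lemma~\ref{lem:count}, applied to each choice of the random bits, the probability of load at most $\ell$ and at least $h$ discoveries is at most $2^{\ell-ch}\le2^{-0.19q}<0.01$. Altogether, the outputs differ with probability at most $0.11+0.1+0.01<1/3$, a contradiction.
\end{proof}

Choosing $k=\lfloor n/(2c)\rfloor$, and $c=\lceil\log_2n\rceil$ for the second statement, gives the following.

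\begin{corollary}\label{cor:graphic}
For $2\le c\le n/100$, computing the rank of a graphic matroid of circumference at most $c$ has randomized cost $\Omega(n^{2-1/c}/c)$. For unrestricted graphic matroids, the cost is $\Omega(n^2/\log n)$. Both bounds also apply to finding a spanning forest.
\end{corollary}

\section{Extensions and future work}\label{sec:extensions}

\subsection{Estimating the rank}\label{sec:estimate}

Theorem~\ref{thm:graphic} concerns the exact rank, and Theorem~\ref{thm:lower} concerns finding a large independent set. Neither extends to estimating the rank. The reason is that we can test one element at a time, and then only $c-1$ elements of its circuit remain to be located.

\begin{proposition}\label{prop:estimate}
Given $2\le c\le n$ and $\varepsilon\in(0,1)$, the rank of a matroid of circumference at most $c$ can be estimated up to $\pm\varepsilon n$, with probability at least $3/4$, at cost $O\big(\varepsilon^{-2}c\cdot n^{2-1/(c-1)}\big)$.
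\end{proposition}

\begin{proof}
Fix any order of the elements. By Chebyshev's inequality, it suffices to decide whether $e_i\in B^*$ for $\lceil\varepsilon^{-2}\rceil$ independent uniformly random indices $i$.

To decide this for one index, start with $A=\{e_1,\dots,e_{i-1}\}$ and go through the sets $T\in\cT(n,c-1)$. While $T\cap A$ is dependent, find a circuit in it with Algorithm~\ref{alg:circuit} and delete its last element from $A$. Once $T\cap A$ is independent, query $(T\cap A)\cup\{e_i\}$. We report $e_i\notin B^*$ if and only if one of these latter queries is dependent.

If such a query is dependent, then $e_i$ is spanned by earlier elements. Conversely, if $e_i\notin B^*$, then $e_i$ forms a circuit with at most $c-1$ earlier elements of $B^*$. These are never deleted and lie in a common set $T$, so the query for this $T$ is dependent.

There are at most $n$ sets $T$ and at most $n$ deletions. By Lemma~\ref{lem:cover} and~\eqref{eq:small}, each $T$ has size $O(n^{1-1/(c-1)})$. The cost bound follows from Lemma~\ref{lem:circuit}.
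\end{proof}

We do not know whether this exponent is optimal for $c\ge3$.

\subsection{Other cost functions}\label{sec:power}

An oracle may need more or less than linear time. Our arguments give tight bounds for a range of such costs.

\begin{proposition}
Fix $c\ge2$ and $0<\alpha<c$, let $21\le k\le n/64$, and suppose that the query $Q$ costs $|Q|^\alpha$. For matroids of circumference at most $c$ and nullity at most $k$, the deterministic and the randomized cost of finding a maximum-weight basis are both $\Theta(n^\alpha k^{1-\alpha/c})$, with constants depending on $c$ and $\alpha$.
\end{proposition}

\begin{proof}
Round $i$ of Algorithm~\ref{alg:circuit} makes at most $2c$ queries of size at most $2c|S|/2^i$, so a call costs $O(|S|^\alpha)$. Phase $m$ of Algorithm~\ref{alg:basis} then costs $O(n^\alpha+m(nm^{-1/c})^\alpha)=O(n^\alpha m^{1-\alpha/c})$. These bounds grow geometrically because $\alpha<c$.

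For the lower bound, we may assume $k\ge c+1$. Otherwise $k$ is bounded, and a hidden loop gives the bound as follows. If $\alpha\le1$, the hidden loop forces total query size $\Omega(n)$, and hence cost $\Omega(n^\alpha)$, with constant probability. For general $\alpha$ we assume throughout that $k$ is large enough in terms of $c$, or that $c\le20$; in the remaining case $21\le k\le c$, we use the instance with $b=c$ and $q=1$ below.

Since $\alpha\le c$, we can replace~\eqref{eq:load} by $|Q|^\alpha\ge\sigma^\alpha\lambda(Q)$. For $k\ge c+1$, the proof of Theorem~\ref{thm:lower} then gives expected cost at least $\sigma^\alpha\ell/3=\Omega(n^\alpha k^{1-\alpha/c})$. For $21\le k\le c$ and large $n$, take $b=c$, $q=h=1$ and $\ell=1/2$. The truncated algorithm makes no large query, and by Lemma~\ref{lem:count} it discovers the block with probability at most $2^{1/2-c}$. Without a discovery, all answers are ``independent'', so its output is fixed and is a basis with probability at most $c/n$. As before, the expected cost is at least $\sigma^\alpha\ell/3=\Omega(n^\alpha)$.
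\end{proof}

\subsection{Remaining gaps}

Two gaps of at most logarithmic size remain. The first is the factor $\min\{c,n^{1/c}\}$ between Corollary~\ref{cor:upper} and Theorem~\ref{thm:lower}. Extracting a circuit takes about $c$ large queries but deletes only one element, so removing this factor seems to require reusing the circuits already found. The second is the factor $\log n$ for unrestricted graphic matroids. Disjoint cycles of logarithmic length provide only $O(n/\log n)$ units of nullity, and graphs of large girth and linear nullity are natural candidates for a quadratic lower bound.

\end{document}
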